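# Fast Parallel Model Checking of CTL Needs Quadratic Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** The labelling algorithm checks a CTL formula against a Kripke structure with $O(N^2)$ operations, where $N$ is the input length. The evidence against fast parallel algorithms has so far been P-completeness. We prove lower bounds that need no complexity assumption.

If formulae may share subformulae, then every deterministic PRAM running in polylogarithmic time needs $N^2/\mathrm{polylog}\,N$ processors. This holds for every nonempty set of CTL-operators. If some operator other than EF and AG is present, then succinctly described circuits of depth $N^{1-\varepsilon}$ need size $N^{2-o(1)}$. For the operator EX, labelling attains size $N^2$ and depth $N$ up to polylogarithmic factors.

For formulae without sharing, we show that hardware and parallel time cannot both be $N^{1-\varepsilon}$, and that there are no logspace-uniform circuits of size $N^{1+o(1)}$ and logarithmic depth.

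## 1. Introduction

Computation Tree Logic (CTL) [EC82] owes much of its success to the labelling algorithm of Clarke, Emerson, and Sistla [CES86]. This algorithm treats the subformulae of $\varphi$ one after another and computes, for each, the set of states of a structure $K$ that satisfy it. It takes $O(|K|\cdot|\varphi|)$ operations, where a subformula that occurs several times is counted once.

Can a parallel computer do substantially better? The problem is P-complete [Sch02]. Beyersdorff, Meier, Mundhenk, Schneider, Thomas, and Vollmer [BMM+11] showed that a single CTL-operator suffices for this, and Krebs, Meier, and Mundhenk [KMM15] refined the classification. These results exclude polylogarithmic parallel time if $\mathrm P\neq\mathrm{NC}$. By themselves they do not even exclude circuits of linear size and logarithmic depth.

Unconditional polynomial lower bounds are known for only a few natural problems in P. Examples are pebble games [AIK84], $k$-consistency [Ber13], and, recently, pushdown reachability [BM26]. The usual method embeds an arbitrary long sequential computation into a short instance. This method is not available for CTL. An instance of length $N$ can be evaluated in parallel time $N\,\mathrm{polylog}\,N$, so such an embedding would give a polynomial parallel speedup of all sequential computation.

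For uniform circuits, Fortnow [For00] excluded size $N^{1+o(1)}$ with logarithmic depth for SAT. Lipton and Williams [LW13] excluded $N^{2-\varepsilon}$-time uniform NC circuits for QBF. Neither problem is believed to be in P. Santhanam and Williams [SW14] showed that for every $k$ some problem in P lacks P-uniform circuits of size $O(N^k)$.

We prove bounds of this kind for CTL model checking. In short, *no algorithm improves polynomially on both the work and the number of rounds of labelling*. The bound holds at every sufficiently large input length and for every bound on the formula size. To our knowledge, these are the first unconditional polynomial lower bounds for the problem on general parallel machines.

The proof regards a formula as a program for a parallel computer whose network is the Kripke structure. We store the encoding of the instance in its own labelling. The formula can then run a given algorithm on this encoding and negate the answer. The ingredients are classical: diagonalization, vector machines [PS76], and memory access by sorting [Bat68, NS81]. The main task is to fit a computation of size $Nm$ and depth $m$, up to polylogarithmic factors, into a structure of size $N$ and a formula of size $m$.

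The results do not separate P from NC. In particular, they leave open whether polylogarithmic time is possible with quadratic or larger work.

Section 2 fixes the problems and the machine models. Section 3 contains the main results, with upper and lower bounds treated separately. Section 4 gives a superlinear circuit lower bound for formulae without sharing. Section 5 summarizes the results.

## 2. Preliminaries

### 2.1. Temporal Logic

A Kripke structure $K=(W,R,\eta)$ has a finite set $W$ of states, a total relation $R$, and a labelling $\eta\colon W\to 2^\Phi$ by atomic propositions. The *CTL-operators* are EX, EF, EG, EU, ER, AX, AF, AG, AU, and AR, with their usual semantics. For a set $T$ of these, $\mathrm{CTL}(T)$ consists of the formulae built from propositions, $\top$, $\bot$, $\neg$, $\wedge$, $\vee$, and operators in $T$. We use the dualities
$$\mathrm{EX}\alpha\equiv\neg\mathrm{AX}\neg\alpha,\qquad \mathrm{EF}\alpha\equiv\neg\mathrm{AG}\neg\alpha,\qquad \mathrm{EG}\alpha\equiv\neg\mathrm{AF}\neg\alpha,$$
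$$\mathrm E[\alpha\,\mathrm U\,\beta]\equiv\neg\mathrm A[\neg\alpha\,\mathrm R\,\neg\beta],\qquad \mathrm A[\alpha\,\mathrm U\,\beta]\equiv\neg\mathrm E[\neg\alpha\,\mathrm R\,\neg\beta].$$

Call a structure *three-coloured* if it has the following properties, where indices are taken modulo 3.

- Each state satisfies exactly one of $C_0,C_1,C_2,Z_0,Z_1,Z_2$.
- The only successor of a $Z_j$-state (a *trap*) is the state itself.
- Each $C_j$-state (a state of *colour* $j$) has a $Z_j$-successor, and all its other successors have colour $j+1$.

On such structures, eight of the ten operators can express a single step. The use of traps for EG follows [BMM+11].

**Lemma 2.1.** *Let $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$. For each $j$ there is a $\mathrm{CTL}(T)$-context $\Diamond_j$ of constant size, in which the argument occurs once, with the following property. In a three-coloured structure, a state of colour $j$ satisfies $\Diamond_j\psi$ iff one of its successors of colour $j+1$ satisfies $\psi$.*

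*Proof.* By duality we may assume that $T$ contains EX, EU, AU, or EG. With $\chi=C_{j+1}\wedge\psi$, take respectively
$$\mathrm{EX}\chi,\qquad \mathrm E[C_j\,\mathrm U\,\chi],\qquad \neg\mathrm A[C_j\,\mathrm U\,(\neg C_j\wedge\neg\chi)],\qquad \mathrm{EG}(C_j\vee\chi\vee Z_{j+1}).$$
No successor of a state of colour $j$ satisfies $C_j$, so both until formulae are decided at the second state of a path. On a path witnessing the last formula, the second state must satisfy $\chi$. Conversely, a successor satisfying $\chi$ extends to such a path by moving to its trap. ∎

### 2.2. Model Checking

A formula is given as a list of *nodes*. Each node is an atomic formula or an operator applied to earlier nodes, and the last node is the formula itself. The number of nodes is $|\varphi|$. The formula is a *tree* if no node is used more than once as an argument.

> *Problem:* $\mathrm{MC}^{\mathrm{dag}}(T)$
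> *Input:* A Kripke structure $K$, a state $w$, and a $\mathrm{CTL}(T)$-formula $\varphi$.
> *Question:* Is $\varphi$ true at $w$?

The restriction to trees is $\mathrm{MC}^{\mathrm{tree}}(T)$. This is the problem studied in [BMM+11]. The labelling algorithm solves both versions within the same time bound.

An *$N$-bit encoding*, for $N\ge16$, starts with a *header* made of fields of $\lceil\log(N+1)\rceil$ bits. The header lists $|W|$, $|\Phi|$, $|R|$, $|\varphi|$, the state $w$, an offset $o$, the edges, and the nodes. From position $o$ on follows the $|\Phi|\times|W|$ bit matrix of $\eta$, row by row. All other bits are 0.

An algorithm solves a problem *at size $(N,m)$* if it is correct on all $N$-bit encodings with $|\varphi|\le m$. We always assume $1\le m\le N$.

### 2.3. Complexity Theory

We use two deterministic models. Each is defined for a single input length $N$. All parameters are at least 1, and $g$ bounds the size of the finite control.

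An *$(H,\tau,g)$-machine* is a priority CRCW PRAM with a read-only input and a shared memory that is initially zero. Addresses, cells, and processor states have $g$ bits. Initially the state of a processor is its number. A step has three parts.

1. Each processor computes an input position and an address from its state, and reads both.
2. From its state and the values read, it computes a new state and at most one write request.
3. The writes take place. In a conflict, the processor with the highest number wins.

The computations in parts 1 and 2 are given by fixed Boolean circuits with at most $g$ gates. The answer is the first state bit of processor 0 after $\tau$ steps. The *hardware* $H$ (cf. [DC80]) bounds the number of processors and the number of distinct cells written in a run. An ordinary PRAM with $p$ processors and $O(\log N)$-bit words has $g=\mathrm{polylog}\,N$ and $H\le p\tau$.

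An *$(S,D,g)$-circuit* has gates numbered $0,\dots,S-1$, one of which is the output. A gate is an input bit, a constant, or a Boolean function of two gates. Each gate has a *time stamp* in $\{1,\dots,D\}$ that exceeds the stamps of its predecessors. Moreover, there is a circuit with at most $g$ gates, the *descriptor*, that maps the number of a gate to its kind, its predecessors or input position, and its stamp.

A circuit family for which these data are computable in polylogarithmic time has $g=\mathrm{polylog}\,N$. The descriptor must compute predecessors, whereas the uniformity condition in [BMM+11] only asks to recognize them. The result of Section 4 also covers that condition.

Throughout, $\lambda=g+\log N$.

### 2.4. Arrays and Vector Programs

An *array* is a sequence of $L$ records of $b$ bits each, where $L$ is a power of two. There are two elementary operations. A *map* applies one Boolean circuit to every record together with its position. An *exchange* across bit $i$ gives each record a copy of the record whose position differs in bit $i$.

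A *lookup* takes a table, whose records are key–value pairs or blank, and an array of query keys. Each query receives the value of the last table record with its key, or learns that there is none. The following lemma is standard [Bat68, NS81].

**Lemma 2.2.** *Sorting and lookup can each be performed by a fixed sequence of $O(\log^2L)$ maps and exchanges on an array of length at most $2L$. The map circuits have size $(b+\log L)^{O(1)}$.*

*Proof.* Each stage of Batcher's bitonic sort is an exchange followed by a map.

For a lookup, concatenate the table and the queries, and tag each record with its position. Sort by key, breaking ties by putting table records first and then by tag. We now give every record a copy of the last nonblank table record at or before it. For $i=0,1,\dots$, each record maintains two items about its aligned interval of length $2^i$: the last such record in the interval, and the last one up to its own position. One exchange and one map advance $i$. Finally, each query compares keys, and we sort by tag. ∎

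A *vector program* with $n=2^k\ge2$ *lanes* is a straight-line program whose registers hold functions $V\to\{0,1\}$. Here $V=\{0,1\}^k$, which we identify with $\{0,\dots,n-1\}$. The input is padded with zeros and cut into $\nu=\lceil N/n\rceil$ *blocks* of $n$ bits. There are three kinds of instructions.

- *Load:* $X:=x$, where $x$ is an input block, a constant vector, or a coordinate vector $v\mapsto v_i$.
- *Nand:* $X:=\neg(Y\wedge Y')$, lane by lane.
- *Swap:* $X:=\sigma_iY$, where $(\sigma_iY)(v)=Y(v\oplus e_i)$ and $e_i$ is the $i$th unit vector.

The target $X$ differs from the operands, and no register is read before it is written. The answer is lane 0 of a designated register.

The *length* of a program is its number of instructions, and its *width* is its number of registers. A loaded value has *rank* 0, a nand has the larger rank of its operands, and a swap increases the rank by one. The rank of the program is the largest rank that occurs.

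## 3. Model Checking CTL in Parallel

Our main result concerns formulae with shared subformulae.

**Theorem 3.1.** *There is a constant $c$ such that the following holds for every circuit or machine that solves $\mathrm{MC}^{\mathrm{dag}}(T)$ at size $(N,m)$.*

1. *If $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$, an $(S,D,g)$-circuit has $S+ND\ge Nm/\lambda^c$.*
2. *If $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$, an $(H,\tau,g)$-machine has $(H+N)\,\tau\ge Nm/\lambda^c$.*
3. *If $T\neq\emptyset$, an $(H,\tau,g)$-machine has $H+N\ge Nm/(\tau\lambda)^c$.*

Without sharing, hardware takes the place of work.

**Theorem 3.2.** *There is a constant $c$ with the following property. If $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$ and an $(H,\tau,g)$-machine solves $\mathrm{MC}^{\mathrm{tree}}(T)$ at size $(N,m)$, then $H\ge N/\lambda^c$ or $\tau\ge m/\lambda^c$.*

Setting $m=N$ gives the following consequences.

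**Corollary 3.3.** *Let $\varepsilon>0$ and $g=N^{o(1)}$. The following statements hold at all sufficiently large input lengths.*

- *For $T\ne\emptyset$, an ordinary PRAM that solves $\mathrm{MC}^{\mathrm{dag}}(T)$ in polylogarithmic time uses at least $N^2/\mathrm{polylog}\,N$ processors.*
- *For $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$, an $(S,N^{1-\varepsilon},g)$-circuit for $\mathrm{MC}^{\mathrm{dag}}(T)$ has $S\ge N^{2-o(1)}$.*
- *For $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$, no $(N^{1-\varepsilon},N^{1-\varepsilon},g)$-machine solves $\mathrm{MC}^{\mathrm{tree}}(T)$.*

Section 3.1 shows what labelling achieves and simulates both models by vector programs. Section 3.2 shows that short vector programs cannot check CTL, and derives the theorems.

### 3.1. Upper Bounds

For the next-time operators, Theorem 3.1(1) is tight up to polylogarithmic factors. Labelling also meets both bounds of Theorem 3.2 at once. We write $\tilde O$ to hide factors $\mathrm{polylog}\,N$.

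**Proposition 3.4.** *Let $T\subseteq\{\mathrm{EX},\mathrm{AX}\}$. At size $(N,m)$, the problem $\mathrm{MC}^{\mathrm{dag}}(T)$ has an $(\tilde O(Nm),\tilde O(m),\tilde O(1))$-circuit, and $\mathrm{MC}^{\mathrm{tree}}(T)$ has an $(\tilde O(N),\tilde O(m),\tilde O(1))$-machine.*

*Proof.* Round $m$ and $N$ up to powers of two, $M$ and $N'$. For each node number $j<M$, take a group of $N'$ records. Record $u$ of a group is responsible for state $u$ and for edge $u$. Header fields and labels are obtained by lookups in the input. Round $j$ has two steps.

First, group $j$ computes the truth values of node $j$ from those of its arguments. For EX, each edge looks up the value at its target, and then each state looks for an outgoing edge with value 1. AX is dual, and the other cases are maps.

Second, if $j<M-1$, let $I$ be the unique dyadic interval whose left half ends at $j$. The groups in the right half of $I$ look up their argument values among the values computed in the left half. Every argument value reaches its user in exactly one such step. After the last round, a lookup returns the answer.

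Each round has depth $\tilde O(1)$. The lengths of the intervals sum to $M\log M$, so the size is $\tilde O(Nm)$.

Name a gate by the kind of step, $\log|I|$, the position of its record among all groups, the number of its elementary operation, and its number within a map circuit. There are $\tilde O(Nm)$ names; unused ones denote constants. The predecessors and stamp of a gate follow from its name by arithmetic on $O(\log N)$-bit numbers and tables of size $\tilde O(1)$.

For trees, one processor orders the nodes in time $\tilde O(m)$ so that the larger subtree is always evaluated first. Then only $O(\log m)$ sets of states must be kept at any time. With $N$ processors, each node takes time $\tilde O(1)$. ∎

**Proposition 3.5.** *There is a constant $c_1$ such that the following holds whenever $2\le n=2^k\le N$ and $H,S,D\le N^2$.*

1. *An $(H,\tau,g)$-machine is simulated by a vector program with $n$ lanes, length at most $\tau\nu\lceil H/n\rceil\lambda^{c_1}$, width at most $\lceil H/n\rceil\lambda^{c_1}$, and rank at most $\tau\lambda^{c_1}$.*
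2. *An $(S,D,g)$-circuit is simulated by a vector program with $n$ lanes and length at most $\nu\,(S/n+D)\,\lambda^{c_1}$.*

*Proof.* All arrays below have length $L$ with $n\le L\le N^{O(1)}$, and records of $\lambda^{O(1)}$ bits. We store an array in $L/n$ *groups* of registers, with one register per record bit in each group. Position $un+v$ is lane $v$ of group $u$.

A map is executed group by group. The low $k$ bits of the position are coordinate vectors, and the high bits are constants. An exchange across a low bit consists of swaps. An exchange across a high bit consists of copying registers, and a copy is two nands. By Lemma 2.2, a map, sort, or lookup therefore takes $(L/n)\lambda^{O(1)}$ instructions and registers, and it increases the rank by $\lambda^{O(1)}$.

We also need to *read* the input at an array of positions. For each of the $\nu$ input blocks in turn, load the block and convert it into a table of position–bit pairs. Perform a lookup on a fresh copy of the queries, and add the results to an accumulator by disjunction. A read is thus as long as $\nu$ lookups. Its width and rank are of the order of a single lookup, because registers are reused and no lookup depends on another.

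(1) Let $L$ be the least power of two that is at least $H$ and $n$. Keep one array of processor states and one table of address–value pairs for the cells written so far. Parts 1 and 2 of a step take a read, a lookup, and a constant number of maps.

For part 3, append the write requests to the table in the order of their processors. By a lookup, each record learns the last position carrying its address. It becomes blank unless that position is its own. Sort the blanks to the end and discard the second half. Nothing is lost, since at most $H$ cells have been written. Repeating this $\tau$ times gives the stated bounds.

(2) Use the descriptor to create one record for each gate. Give a gate with stamp $t$ the sorting key $2t$. For each $t\le D$, create $n$ dummy records with key $2t+1$. Pad with dummies of key $2D+2$ to a power of two $L=O(S+nD)$, and sort.

Two gates with different stamps are now separated by at least $n$ dummies. Hence the predecessors of every gate lie in strictly earlier groups. Obtain the values of the input gates by one read. Then call the following procedure on the interval of all groups; it is a form of time-forward processing (cf. [CGG+95]).

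> $\mathrm{Eval}(I)$: If $I$ is a single group, evaluate its gates by a map. Otherwise call Eval on the left half of $I$. Let every gate in the right half look up its two predecessors, by number, in the left half, and store any values found. Then call Eval on the right half.

A gate and any one of its predecessors are separated in exactly one call. At the time of that lookup the predecessor has been evaluated and the gate has not. By induction, all gates receive their correct values.

The recursion has $O(\log N)$ levels, and each level takes $(L/n)\lambda^{O(1)}$ instructions in total. A final lookup moves the output to lane 0. ∎

### 3.2. Lower Bounds

**Proposition 3.6.** *There is a constant $c_0\ge1$ with the following property. Let $\Pi$ be a vector program with $n=2^k\ge2$ lanes and length $|\Pi|$. Let $r\ge1$ be an integer such that*
$$c_0\,r^6\,n\log^3N\le N\qquad\text{and}\qquad c_0\,r\,|\Pi|\le\min(m,n).$$
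*Then $\Pi$ solves none of the following problems at size $(N,m)$:*

- *(a) $\mathrm{MC}^{\mathrm{tree}}(T)$, if $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$ and $\Pi$ has width at most $r$;*
- *(b) $\mathrm{MC}^{\mathrm{dag}}(T)$, if $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$;*
- *(c) $\mathrm{MC}^{\mathrm{dag}}(T)$, if $T\ne\emptyset$ and $\Pi$ has rank at most $r$.*

*Proof.* We construct an instance that is positive iff $\Pi$ rejects its encoding.

*Self-description.* In each case the set of states will be $\Theta\times V$ for a set $\Theta$ of *types*, ordered first by type and then by lane. There will be $O(r^3k)$ types, $O(r^3kn)$ edges, and $O(r^3k)$ *type propositions*, whose truth depends only on the type. None of these depends on the instructions of $\Pi$. The formula $\varphi$ will have $O(r|\Pi|)$ nodes, hence at most $\min(m,n)$ nodes if $c_0$ is large.

We can therefore fix, before choosing $\varphi$, a number $J=O(r^3\log^2N)$ such that the header fits into $Jn$ bits. Put $o=Jn$, and let $y_1,\dots,y_J$ be the first $J$ blocks of the encoding. Add propositions $x_1,\dots,x_k,p_1,\dots,p_J$, with
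$$x_i\text{ true at }(\theta,v)\iff v_i=1,\qquad\quad p_h\text{ true at }(\theta,v)\iff y_h(v)=1.$$
This is not circular, because the header does not contain the labelling. The encoding needs $Jn+|\Phi||\Theta|n=O(r^6n\log^3N)$ bits, which is at most $N$ if $c_0$ is large.

Each block of the label matrix belongs to one proposition and one type. Consequently, *every* block of the encoding is some $y_h$, a coordinate vector, or a constant vector. Which of these it is does not depend on $\varphi$. So for every vector $x$ that $\Pi$ can load, we can fix in advance a formula
$$\pi_x\in\{\top,\bot,x_1,\dots,x_k,p_1,\dots,p_J\}$$
that will be true at $(\theta,v)$ iff $x(v)=1$, whatever $\varphi$ turns out to be.

It remains to translate $\Pi$ into a formula $\psi$ over the $\pi_x$ and the type propositions, whose truth at a state $w$ is the answer of $\Pi$. Then $\varphi=\neg\psi$ holds at $w$ iff $\Pi$ rejects the encoding of $(K,w,\varphi)$.

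*Case (a).* As in [Gol77], represent each register $X$ by two *rails* $X^+$ and $X^-$, which hold $X$ and its complement. Number the rails $1,\dots,2r$, and put $e_0=0$. For rails $a,b,b'$ and $0\le i\le k$, the types are:

- $\langle a\rangle$, of colour 0;
- $\langle a,b,b',i\rangle$, of colour 1;
- $\langle b\rangle'$, of colour 2;
- the traps $z_0,z_1,z_2$, where $z_j$ satisfies $Z_j$.

The edges are
$$(\langle a\rangle,v)\to(\langle a,b,b',i\rangle,v),\qquad\quad (\langle b\rangle',v)\to(\langle b\rangle,v),$$
$$(\langle a,b,b',i\rangle,v)\to(\langle b\rangle',v\oplus e_i),\qquad\quad(\langle a,b,b',i\rangle,v)\to(\langle b'\rangle',v\oplus e_i).$$
In addition, every state $(\theta,v)$ of colour $j$ has an edge to $(z_j,v)$, and every trap has a loop. The structure is three-coloured.

Let $q_a$ be true at type $\langle a\rangle$. For $\alpha=\langle a,b,b',i\rangle$, let $s_\alpha$ be true at type $\alpha$ and at the types $\langle a',a',a',0\rangle$ with $a'\ne a$. Every state of colour 0 has exactly one successor that satisfies $s_\alpha$.

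A formula $\psi$ represents the contents of all rails: lane $v$ of rail $a$ is the truth value of $\psi$ at $(\langle a\rangle,v)$. By Lemma 2.1, the following contexts have the indicated effects, where $\sigma_0$ is the identity.

| Context | Effect |
|---|---|
| $(\neg q_a\wedge\psi)\vee(q_a\wedge\pi)$ | rail $a:=\pi$ |
| $\Diamond_0(s_\alpha\wedge\Diamond_1\Diamond_2\psi)$ | rail $a:=\sigma_i(\text{rail }b\vee\text{rail }b')$ |
| $\Diamond_0(s_\alpha\wedge\neg\Diamond_1\neg\Diamond_2\psi)$ | rail $a:=\sigma_i(\text{rail }b\wedge\text{rail }b')$ |

All other rails stay unchanged. Each context has constant size and contains $\psi$ once. Every instruction of $\Pi$ takes two of them:

- a load is $X^+:=\pi_x$ and $X^-:=\neg\pi_x$;
- a nand is $X^+:=Y^-\vee Y'^-$ and $X^-:=Y^+\wedge Y'^+$;
- a swap is $X^\pm:=\sigma_i(Y^\pm\vee Y^\pm)$.

Starting from $\bot$, we obtain a tree $\psi$ with $O(|\Pi|)$ nodes. Take $w=(\langle a\rangle,0)$, where $a$ is the positive rail of the output register.

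*Case (b).* Use the same structure with $r=1$. For each value $X$ computed by $\Pi$, create a node $\psi_X$ that is true at $(\langle1\rangle,v)$ iff $X(v)=1$. A load gives $\pi_x$, and a nand gives $\neg(\psi_Y\wedge\psi_{Y'})$. A swap gives
$$\Diamond_0\big(s_{\langle1,1,1,i\rangle}\wedge\Diamond_1\Diamond_2\psi_Y\big).$$
Since nodes may be shared, each instruction adds $O(1)$ nodes, regardless of the width. Take $w=(\langle1\rangle,0)$ and the formula of the output value.

*Case (c).* By (b) and duality, we may assume that EF is available. The types are $\langle d\rangle$ for $0\le d\le r$, and $\langle d,i\rangle$ for $0\le d<r$ and $1\le i\le k$. Each type $\theta$ has its own proposition $q_\theta$. The edges are
$$(\langle d+1\rangle,v)\to(\langle d,i\rangle,v)\to(\langle d\rangle,v\oplus e_i),$$
together with loops at the states of type $\langle0\rangle$.

For each value $X$ and each $d$ between its rank and $r$, create a node $\psi_{X,d}$ that is true at $(\langle d\rangle,v)$ iff $X(v)=1$. Loads and nands are treated as in (b), with $d$ unchanged. For $X=\sigma_iY$, put
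$$\psi_{X,d}=\mathrm{EF}\big(q_{\langle d-1,i\rangle}\wedge\mathrm{EF}(q_{\langle d-1\rangle}\wedge\psi_{Y,d-1})\big).$$
This is correct because, for each of the two EF-operators, exactly one state of the required type is reachable. There are $O(r|\Pi|)$ nodes. Take $w=(\langle r\rangle,0)$ and the formula of the output value for $d=r$. ∎

*Proof of Theorems 3.1 and 3.2.* We may assume $H,S,D\le N^2$, since otherwise the bounds hold. Choose

- $r=1$ for Theorem 3.1(1) and (2),
- $r=\lceil\tau\lambda^{c_1}\rceil$ for Theorem 3.1(3),
- $r=\lceil\lambda^{c_1}\rceil$ for Theorem 3.2.

Let $B=c_0r^6\log^3N$. Then $B=(\tau\lambda)^{O(1)}$ for Theorem 3.1(3), and $B=\lambda^{O(1)}$ in the other cases. If $N<2B$, then also $m<2B$, and all claims are trivial for large $c$.

Otherwise, let $n$ be the largest power of two with $n\le N/B$. Then $n\ge2$ and $n>N/(2B)$. Hence $\nu=O(B)$ and $\min(m,n)\ge m/(2B)$. Let $\Pi$ be the program from Proposition 3.5. It is correct at size $(N,m)$. So, as long as the relevant condition on rank or width holds, Proposition 3.6 gives
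$$|\Pi|>\frac{m}{2c_0rB}.\tag{$*$}$$

For a circuit we have $|\Pi|\le O(B^2)\,(S/N+D)\,\lambda^{c_1}$. Case (b) and $(*)$ give Theorem 3.1(1).

For a machine we have $|\Pi|\le O(B^2)\,\tau\,(1+H/N)\,\lambda^{c_1}$. Case (b) gives Theorem 3.1(2). Case (c) gives Theorem 3.1(3), since the rank of $\Pi$ is at most $r$.

For Theorem 3.2 there are two possibilities. If $H>n$, then $H>N/(2B)$. If $H\le n$, then $\Pi$ has width at most $r$ and length $O(B)\,\tau\lambda^{c_1}$, and case (a) gives $\tau\ge m/\lambda^{O(1)}$. ∎

## 4. Circuits for Formulae without Sharing

Theorem 3.2 says nothing once the hardware is linear. For very small depth we can pass this limit by a different argument. In this section circuits have fan-in two and are only required to be *logspace-uniform*: the $N$th circuit can be printed in space $O(\log N)$.

**Theorem 4.1.** *Let $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$, and let $\gamma,\kappa\ge1$ be nondecreasing functions with*
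$$\kappa(N)\cdot\log\big(\gamma(N)\log N\big)=o(\log N).$$
*Then $\mathrm{MC}^{\mathrm{tree}}(T)$ has no logspace-uniform circuits of size $N\gamma(N)$ and depth $\kappa(N)\log N$.*

In particular, size $N^{1+o(1)}$ is impossible at depth $O(\log N)$, and size $N\,\mathrm{polylog}\,N$ is impossible at depth $\log^{2-\varepsilon}N$.

The proof is an indirect diagonalization in the tradition of [For00]. Small depth lets us save space, and small size lets us speed up any computation that uses little space. Repeating such a speedup is an idea that Salamon and Wehar [SW22] used to obtain conditional lower bounds. The key fact here is that iterating a circuit $t$ times requires an instance whose size is roughly the *sum* of $t$ and the circuit size.

**Lemma 4.2.** *Let $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$. Let $f\colon\{0,1\}^q\to\{0,1\}^q$ be given by a circuit of size $s\ge q$ and depth $d\ge1$, and let $t\ge1$. In time $(s+t)^{O(1)}$ one can construct strings $x_1(u),\dots,x_q(u)$ of a common length $O((s+t)\,d\log(s+t))$, whose entries are constants or literals over $u_1,\dots,u_q$, with the following property. For every $u\in\{0,1\}^q$, the string $x_i(u)$ encodes an instance of $\mathrm{MC}^{\mathrm{tree}}(T)$ whose answer is the $i$th bit of $f^t(u)$.*

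*Proof.* Using two rails, form a monotone circuit of size $O(s)$ and depth $O(d)$ that maps $(u,\neg u)$ to $(f(u),\neg f(u))$. By inserting unary gates, arrange it in layers $0,\dots,e$ with the following properties:

- $e=O(d)$ is a positive multiple of 6;
- wires connect consecutive layers only;
- odd layers consist of AND gates, and positive even layers of OR gates;
- layer 0 consists of the $2q$ inputs, and layer $e$ of the $2q$ outputs.

The layered circuit has size $O(sd)$.

Identify each input with the corresponding output. The gates become states, with edges from a gate to its predecessors. Give layer $h$ the colour $-h\bmod 3$, and add three traps with the required edges. The structure is three-coloured. Let the proposition $p$ mark the output gates according to $(u,\neg u)$.

Put $\psi_0=p$ and
$$\psi_h=\begin{cases}\Diamond_{-h}\,\psi_{h-1}&\text{if $h$ is even,}\\ \neg\Diamond_{-h}\neg\psi_{h-1}&\text{if $h$ is odd.}\end{cases}$$
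Let $1\le h\le e$ and $j\ge0$. By Lemma 2.1 and induction, $\psi_{je+h}$ holds at a gate of layer $h$ iff that gate has value 1 on input $(f^j(u),\neg f^j(u))$. For $x_i(u)$, take the formula $\psi_{te}$ and the $i$th positive output gate.

The instance has seven propositions, $O(sd)$ states and edges, and $O(td)$ nodes. Only the row of $p$ depends on $u$. ∎

*Proof of Theorem 4.1.* Suppose that $(\mathcal C_N)$ is such a family. By the time hierarchy theorem [HS65], there is a language $A$ that is decidable in time $2^\ell$ on inputs of length $\ell$, but not in time $O(2^{\ell/3})$. We derive a contradiction in two steps.

*Saving space.* When its inputs are padded to length $2^\ell$, the language $A$ is in P. The problem $\mathrm{MC}^{\mathrm{tree}}(T)$ is P-hard, and the reductions in [BMM+11] are logspace many-one reductions. So there is an integer $a\ge1$ such that inputs of length $\ell$ reduce to $N$-bit encodings with $N=2^{a\ell}$, where each bit of the encoding is computable in space $O(\ell)$.

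Evaluate $\mathcal C_N$ on this encoding by depth-first search from the output, recomputing gates and input bits whenever they are needed. The depth is $\kappa(N)\log N=O(\ell^2)$. This gives a Turing machine $M$ that decides $A$ in space $O(\ell^3)$ and time $2^{b\kappa(N)\ell}$, for a constant $b$.

*Saving time.* Encode the configurations of $M$, including the input, by $q=O(\ell^3)$ bits. Let $f$ map each configuration to its successor, leaving halting configurations fixed. A circuit $F_0$ for $f$ can be constructed in time $\ell^{O(1)}$.

Fix a rational $\delta$ with $0<\delta\le1/2$, and put $t=2^{\lceil\delta\ell\rceil}$. We construct circuits $F_j$ of size $s_j$ that compute $f^{t^j}$. Given $F_j$, apply Lemma 4.2 to obtain $q$ strings of some length $N_j$. Feed each string into its own copy of $\mathcal C_{N_j}$. The resulting circuit is $F_{j+1}$.

As long as $s_j+t$ and $N_j$ stay at most $2^\ell\le N$, all these circuits have depth $\ell^{O(1)}$. Hence
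$$N_j\le(s_j+t)\,\ell^{O(1)}\qquad\text{and}\qquad s_{j+1}\le qN_j\gamma(N)+O(q).$$
For a suitable $Q=\gamma(N)\,\ell^{O(1)}$, induction gives
$$s_j+t\le tQ^{j+1}\qquad\text{and}\qquad N_j\le tQ^{j+2}.$$
Let $j^*=\lceil b\kappa(N)/\delta\rceil$. The hypothesis on $\gamma$ and $\kappa$ implies $Q^{j^*+2}=2^{o(\ell)}$. So for large $\ell$ and all $j\le j^*$, both $s_j+t$ and $N_j$ are at most $2^{2\delta\ell}$. This also justifies the proviso used in the induction.

To decide $A$, construct $F_0,F_1,\dots$ and apply each to the initial configuration of $M$, until the result is a halting configuration. Since $t^{j^*}\ge2^{b\kappa(N)\ell}$, this happens for some $j\le j^*=O(\ell)$.

Each stage takes time polynomial in $2^{2\delta\ell}$, and the degree of the polynomial does not depend on $\delta$. For small $\delta$ the total time is $O(2^{\ell/3})$. This contradicts the choice of $A$. ∎

## 5. Conclusion

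We have proved unconditional limits on parallel model checking for CTL. The table lists combinations of resources that no deterministic algorithm attains. Here $\varepsilon>0$ is arbitrary, and the first three rows assume $g=N^{o(1)}$.

| Formulae | Operators | Impossible combination | Theorem |
|---|---|---|---|
| shared | $T\neq\emptyset$ | $N^{2-\varepsilon}$ processors and time $N^{o(1)}$ | 3.1(3) |
| shared | $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$ | size $N^{2-\varepsilon}$ and depth $N^{1-\varepsilon}$ | 3.1(1) |
| trees | $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$ | hardware $N^{1-\varepsilon}$ and time $N^{1-\varepsilon}$ | 3.2 |
| trees | $T\not\subseteq\{\mathrm{EF},\mathrm{AG}\}$ | logspace-uniform size $N^{1+o(1)}$ and depth $O(\log N)$ | 4.1 |

Three questions remain open. The first is whether the quadratic bound holds without sharing; our proof uses shared subformulae as memory. The second is whether the bounds extend to randomized algorithms. The third is whether polylogarithmic time forces *more* than quadratic work, which would show that the problem has no work-efficient NC algorithm.
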